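\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\GL}{GL}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
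\newcommand{\eps}{\varepsilon}
\newcommand{\seg}{\mathbin{\#}}
\newcommand{\Hpts}{\Hilb_{\mathrm{pts}}}

\begin{document}

\title{Segre products and Murphy's Law for the Hilbert scheme of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jelisiejew's theorem that the Hilbert scheme of points on $\Aff^{16}_{\ZZ}$ satisfies Murphy's Law up to retraction. The proof is the same in all characteristics and applies to $\Aff^r_{\ZZ}$ for every $r\geq 10$. Its main ingredient is the Segre product with a complete intersection in two variables.
\end{abstract}
\maketitle

\section{Introduction}

Two pointed schemes of finite type over $\ZZ$ have the same \emph{singularity type} if they are joined by a chain of smooth morphisms of pointed schemes. A moduli space on which every singularity type occurs is said to satisfy \emph{Murphy's Law}. Vakil proved this law for many spaces, among them the Hilbert scheme of surfaces in $\PP^4$.

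\begin{theorem}[{Vakil \cite[Theorem~1.1]{Vakil}}]\label{thm:vakil}
Every singularity type occurs on $\Hilb(\PP^4_{\ZZ})$.
\end{theorem}

For finite schemes, Erman \cite{Erman} proved Murphy's Law for the loci of homogeneous ideals. Jelisiejew \cite{Pathologies} then reached the whole Hilbert scheme of points, in the following sense. A \emph{retraction} is a morphism of pointed schemes that has a section. A singularity type \emph{occurs up to retraction} on $\mathcal M$ if some pointed open subscheme of $\mathcal M$ has a retraction onto a pointed scheme of that type. If all types do, then \emph{Murphy's Law holds up to retraction} for $\mathcal M$.

\begin{theorem}\label{thm:main}
Murphy's Law holds up to retraction for $\Hpts(\Aff^r_{\ZZ})$ for every $r\geq 10$.
\end{theorem}

The case $r=16$ is \cite[Theorem~1.3]{Pathologies}. It showed that the Hilbert scheme of points is non-reduced and has components in characteristic $p$ only. Non-reduced points have since been found in smaller dimension, see for instance \cite{Szachniewicz}. Farkas, Pandharipande and Sammartano \cite{FPS} used Jelisiejew's construction to find irrational components for $r\geq 12$.

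Like the original proof, ours starts from Theorem~\ref{thm:vakil}. All other facts that we quote are textbook material. Theorem~\ref{thm:main} is the case $n=5$ of the following statement.

\begin{theorem}\label{thm:transfer}
Let $n\geq 3$ and $r\geq 2n$. Every singularity type that occurs on $\Hilb(\PP^{n-1}_{\ZZ})$ occurs up to retraction on $\Hpts(\Aff^r_{\ZZ})$.
\end{theorem}

We keep the general strategy of \cite{Pathologies}. Write $\cH=\Hpts(\Aff^r_{\ZZ})$ and let $\cH^{\Gm}$ be the closed subscheme parameterizing homogeneous ideals. If $T$ is the coordinate ring of $\Aff^r$ over a field, the tangent space at a homogeneous ideal $J$ is the graded space $\Hom_T(J,T/J)$. Following \cite{Elementary}, we say that $J$ has \emph{trivial negative tangents} (TNT) if the $r$ partial derivatives form a basis of $\Hom_T(J,T/J)_{<0}$. Near such a point $\cH$ retracts onto $\cH^{\Gm}$. The problem is thus to find points with TNT at which the singularity of $\cH^{\Gm}$ is under control.

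In \cite{Pathologies} one adjoins three variables to gain depth, doubles the variables, and imposes the quadric $\sum x_iy_i$ together with powers of $(x)$ and $(y)$. The tangent space is analysed bidegree by bidegree, and characteristic two needs a different ideal and a second analysis. The original singularity is then recovered through three Bia\l{}ynicki-Birula decompositions and a flag Hilbert scheme.

We proceed differently. Given $Z\subset\PP^{n-1}$, we add general points to $Z$ until no form of degree less than $M$ vanishes on it, for a large odd $M=2N-3$. This does not change the singularity type. Let $C$ be the homogeneous coordinate ring of the result, truncated above degree $M+1$. Our finite algebra is the Segre product
\[
 A=\bigoplus_d\, C_d\otimes\bigl(\kk[u,v]/(u^N,v^N)\bigr)_d .
\]
Its equations of degree at most $N$ do not depend on $Z$, and one short lemma describes how they deform. The other equations lie in the top two degrees, where they are governed by the socle. It follows that $A$ has TNT and that $\cH^{\Gm}$ has \emph{exactly} the required singularity type at $A$. A single retraction finishes the proof.

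Several ingredients are borrowed. The TNT condition and the resulting retraction (Proposition~\ref{prop:retraction}) are due to Jelisiejew \cite{Elementary,Pathologies}. We include a direct proof on an affine chart. The idea of doubling the variables to form a ``frame'' is also from \cite{Pathologies}, and truncating a projective scheme to a finite one goes back to Erman \cite{Erman}. The first half of Lemma~\ref{lem:frame} reproves the classical rigidity of the Segre cone, see \cite{KL}. For $n=2$, the ideal that we call a frame is one of the ideals with TNT studied by Satriano and Staal \cite{SS}, who also use the socle to pass TNT to quotients \cite{SS,SS2}. To our knowledge, the use of Segre products to transfer singularities is new.

Section~\ref{sec:pairs} replaces $Z$ by the algebra $C$. Section~\ref{sec:tangent} studies the deformations of $A$. Section~\ref{sec:retraction} constructs the retraction and proves the theorems, and Section~\ref{sec:cor} records two consequences.

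\section{Smooth equivalence and level pairs}\label{sec:pairs}

A \emph{small extension} is a surjection $B\to\bar B=B/(\eps)$ of Artin local rings whose kernel is isomorphic, as a $B$-module, to the residue field $\kk$. A bar denotes reduction to $\bar B$, and a subscript $\kk$ denotes reduction to $\kk$. We test smoothness as follows \cite[Tag~02HX]{Stacks}. A morphism $X\to Y$ of schemes locally of finite type over $\ZZ$ is smooth at $x$ if, for every small extension and every $\bar B$-point of $X$ centred at $x$, each lift of its image to $Y(B)$ comes from a lift to $X(B)$. Recall also that a map of finite free $B$-modules which is injective (surjective) over $\kk$ is split injective (split surjective).

Fix $n\geq 3$ and let $P$ be the polynomial ring in $t_1,\dots,t_n$. The base ring will be clear from the context, and tensor products are taken over it.

\begin{definition}
A \emph{pair} of degree $M$ consists of direct summands $U\subset P_M$ and $V\subset P_{M+1}$ with $P_1U\subset V$. Its algebra is
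\[
 C=P/(U\oplus V\oplus P_{\geq M+2}).
\]
The pair is \emph{level} if the multiplication maps $C_d\to\Hom(P_1,C_{d+1})$, for $d\leq M$, are injective on every fibre.
\end{definition}

Pairs are parameterized by a closed subscheme of a product of Grassmannians over $\ZZ$, with all ranks allowed. Level pairs form an open subscheme $\cL_M$ of it.

\begin{proposition}\label{prop:pairs}
A singularity type that occurs on $\Hilb(\PP^{n-1}_{\ZZ})$ occurs on $\cL_M$ for all $M\gg0$.
\end{proposition}

\begin{proof}
Represent the given point by a subscheme $Z$ over an algebraically closed field, and let $M$ be so large that $\cI_Z$ is $M$-regular. Put $c=h^0(\cI_Z(M-1))$. Choose points $q_1,\dots,q_c$ in turn, taking $q_i$ outside the zero set of some non-zero section of $\cI_Z(M-1)$ that vanishes at $q_1,\dots,q_{i-1}$. Let $Z'=Z\sqcup\{q_1,\dots,q_c\}$.

A deformation of a disjoint union is the same as a deformation of each piece. Hence the union map from $\Hilb(\PP^{n-1})\times(\PP^{n-1})^c$ to $\Hilb(\PP^{n-1})$ is \'etale where the pieces are disjoint. The first projection is smooth, so $[Z]$ and $[Z']$ have the same singularity type.

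By construction, evaluation of $H^0(\cI_Z(M-1))$ at the points $q_i$ is bijective. The sequence $0\to\cI_{Z'}\to\cI_Z\to\bigoplus\cO_{q_i}\to0$ therefore gives
\[
 H^0(\cI_{Z'}(M-1))=H^1(\cI_{Z'}(M-1))=0,
\]
and it shows that $\cI_{Z'}$ and $\cI_Z$ have the same $H^i$ for $i\geq2$ in all twists. So $\cI_{Z'}$ is $M$-regular, and the saturated ideal $I$ of $Z'$ vanishes in degrees below $M$. Consequently $I$ is generated by $I_M$ and its syzygies are generated by linear ones \cite[Chapter~4]{Eisenbud}. The pair $(I_M,I_{M+1})$ is level, because its algebra agrees with $P/I$ in degrees $\leq M+1$ and $P/I$ has no socle.

By cohomology and base change, $\cI\mapsto(H^0(\cI(M)),H^0(\cI(M+1)))$ defines a morphism from a neighbourhood of $[Z']$ to $\cL_M$. It remains to show that this morphism is smooth at $[Z']$. Let $\bar W\subset\PP^{n-1}_{\bar B}$ be a flat family centred at $[Z']$, and let $(U,V)$ lift its pair to $B$. The map $P_1\otimes U\to V$ is surjective over $\kk$, hence split surjective. So all linear syzygies of $U_\kk$ lift to $U$, and therefore all syzygies do. This means that $P/(U)$ is flat over $B$ \cite[Part~1, \S3]{Artin}.

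The family $W=\Proj P/(U)$ lifts $\bar W$, since $\bar U$ generates $\cI_{\bar W}$ by Nakayama's lemma. Finally, $U\subset H^0(\cI_W(M))$ and $V\subset H^0(\cI_W(M+1))$ are inclusions between direct summands of equal rank. They are equalities, so $W$ maps to $(U,V)$.
\end{proof}

\section{Tangent spaces of Segre products}\label{sec:tangent}

Fix $r\geq2n$ and $N\geq5$, and put $M=2N-3$. Let $S$ be the polynomial ring in $u,v$. Let $\cG$ be the open subscheme of the Grassmannian of rank two summands $G\subset S_N$ on which $G$ has no common zero in $\PP^1$. It is smooth over $\ZZ$.

For $G$ in $\cG$, the algebra $D=S/(G)$ is a flat family of complete intersections. Its fibres are Gorenstein with socle in degree $2N-2=M+1$. Thus:
\begin{itemize}
\item $D_d=0$ for $d>M+1$, and $D_{M+1}$ has rank one;
\item the pairing $S_1\times D_M\to D_{M+1}$ is perfect;
\item the map $D_d\to\Hom(S_1,D_{d+1})$ is injective on fibres for $d\leq M$.
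\end{itemize}

The \emph{Segre product} of graded algebras is $C\seg D=\bigoplus_d C_d\otimes D_d$. Let $T$ be the polynomial ring in the $r$ variables $x_1,\dots,x_n$, $y_1,\dots,y_n$, $z_1,\dots,z_{r-2n}$. It surjects onto $R=P\seg S\subset P\otimes S$ by
\[
 x_i\mapsto t_iu,\qquad y_i\mapsto t_iv,\qquad z_h\mapsto0 .
\]
The kernel $\Sigma$ is generated by the $z_h$ and the minors $\Delta_{ij}=x_iy_j-x_jy_i$. For $G$ in $\cG$ and a level pair $(U,V)$ of degree $M$ with algebra $C$, define ideals $F\subset J$ of $T$ by
\[
 F=F(G)=\ker(T\to P\seg D),\qquad J=J(G,U,V)=\ker(T\to C\seg D).
\]
We call $F$ the \emph{frame}. The ideal $F/\Sigma\subset R$ is generated by $P_N\otimes G$, and $F$ contains $T_{\geq M+2}$.

The algebra $A=T/J=C\seg D$ is finite and locally free over the base. Since $3<N$ and $N+1<M$, we have
\begin{equation}\label{eq:low}
 A_d=R_d\quad\text{for }d\leq3,\qquad A_d=P_d\otimes D_d\quad\text{for }d\leq N+1.
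\end{equation}
Over a field, the multiplication map $A_d\to\Hom(R_1,A_{d+1})$ is the tensor product of the corresponding maps for $C$ and $D$. Therefore
\begin{equation}\label{eq:level}
 A_d\to\Hom(R_1,A_{d+1})\quad\text{is injective for }d\leq M.
\end{equation}

A derivation $\delta$ of $T$ induces a $T$-linear map $J\to A$, which we also call $\delta$. The next lemma is the main computation of the paper.

\begin{lemma}[frame lemma]\label{lem:frame}
Work over a field $\kk$, and let $\varphi\colon F\to A$ be $T$-linear of degree $e\leq0$. There is a $\kk$-derivation $\delta$ of $T$ of degree $e$ such that $\varphi-\delta$ vanishes on $\Sigma$. Moreover:
\begin{enumerate}
\item if $e<0$, then $\varphi-\delta=0$;
\item if $e=0$, there is a linear map $\psi\colon G\to D_N$ with $(\varphi-\delta)(m\otimes g)=m\otimes\psi(g)$ for all $m\in P_N$ and $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
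Put $f_{ij}=\varphi(\Delta_{ij})\in R_{e+2}$. Apply $\varphi$ to the syzygy $x_i\Delta_{jl}-x_j\Delta_{il}+x_l\Delta_{ij}=0$. By \eqref{eq:low} the result is an identity in $R\subset\kk[t,u,v]$, and dividing it by $u$ gives
\[
 t_if_{jl}-t_jf_{il}+t_lf_{ij}=0 .
\]
As $n\geq3$, the Koszul complex of $t_1,\dots,t_n$ is exact at this place. So $f_{ij}=t_iw_j-t_jw_i$ for some $w_i\in P_{e+1}\otimes S_{e+2}$. Write $w_i=ub_i-va_i$ with $a_i,b_i\in R_{e+1}$; for $e\leq-2$ all these elements are zero. Then
\[
 f_{ij}=a_iy_j+x_ib_j-a_jy_i-x_jb_i .
\]
Let $\delta$ send $x_i$, $y_i$, $z_h$ to lifts of $a_i$, $b_i$, $\varphi(z_h)$ in $T_{e+1}$. Then $\varphi'=\varphi-\delta$ vanishes on $\Sigma$, so it is an $R$-linear map $F/\Sigma\to A$.

Fix $g\in G$. For a monomial $m'\in P_{N-1}$ and $\sigma\in S_1$, we have in $R$ the relation
\[
 (t_i\otimes\sigma)(t_jm'\otimes g)=(t_j\otimes\sigma)(t_im'\otimes g).
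\]
Apply $\varphi'$ and use \eqref{eq:low}. We find that the element
\[
 t_i\,\varphi'(t_jm'\otimes g)-t_j\,\varphi'(t_im'\otimes g)\in P\otimes D_{N+e}
\]
is annihilated by $S_1$. It is zero because $N+e\leq M$. Hence the fraction $\varphi'(m\otimes g)/m\in\kk(t)\otimes D_{N+e}$ does not change when one variable of the monomial $m\in P_N$ is replaced by another. It is thus independent of $m$. Taking $m=t_1^N$ and $m=t_2^N$ shows that it has no denominator, so it lies in $P_e\otimes D_{N+e}$. This space is zero for $e<0$ and is $D_N$ for $e=0$, which proves both claims.
\end{proof}

\subsection{Negative tangents}

\begin{proposition}\label{prop:TNT}
Over any field, the ideal $J=J(G,U,V)$ has TNT.
\end{proposition}

\begin{proof}
Let $\varphi\colon J\to A$ have degree $e<0$. Derivations of negative degree are linear combinations of partial derivatives. By Lemma~\ref{lem:frame}, after subtracting one we may assume that $\varphi(F)=0$.

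Let $f\in J_d$. If $d\geq M+2$, then $f\in F$. Otherwise $T_{M+2-d}\,f\subset F$, so $T_{M+2-d}$ annihilates $\varphi(f)\in A_{d+e}$. These products have degree $M+2+e\leq M+1$, so repeated use of \eqref{eq:level} gives $\varphi(f)=0$. Thus the partial derivatives span $\Hom_T(J,A)_{<0}$. They are independent, as one sees by evaluating them on the $\Delta_{ij}$ and the $z_h$.
\end{proof}

\subsection{Deformations of degree zero}

\begin{proposition}\label{prop:smooth}
The morphism
\[
 \Phi\colon\GL_r\times\cG\times\cL_M\to\cH^{\Gm},\qquad(\gamma,G,U,V)\mapsto\gamma\bigl(J(G,U,V)\bigr),
\]
is smooth.
\end{proposition}

\begin{proof}
Let $B\to\bar B$ be a small extension. Let $J$ be a homogeneous ideal over $B$ such that $A=T/J$ is free and $\bar J=\Phi(\bar\gamma,\bar G,\bar U,\bar V)$. We must lift $(\bar\gamma,\bar G,\bar U,\bar V)$ to a preimage of $J$. Lifting $\bar\gamma$ and moving $J$ by the inverse of the lift, we may assume $\bar\gamma=1$.

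\emph{Step 1: arranging that $J$ contains a frame.} Choose any lift $G$ of $\bar G$. The map $F(G)\to A$ vanishes modulo $\eps$, so it takes values in $\eps A\cong A_\kk$. Since $T/F(G)$ is flat, we have $F(G)\otimes\kk=F(G_\kk)$. The map therefore has the form $f\mapsto\eps\varphi(f_\kk)$ for a homomorphism $\varphi\colon F(G_\kk)\to A_\kk$ of degree zero. Take $\delta$ and $\psi$ from Lemma~\ref{lem:frame}, lift $\psi$ to a linear map into $S_N$, and put
\[
 \gamma=1-\eps\delta\in\GL_r(B),\qquad G'=\{\,g-\eps\psi(g_\kk)\mid g\in G\,\}.
\]
We claim that $\gamma(F(G'))\subset J$. For $f\in\Sigma$, the class of $\gamma(f)$ in $A$ is $\eps(\varphi-\delta)(f_\kk)=0$. The other generators of $F(G')$ are $f-\eps f'$, where $f,f'\in T_N$ represent $m\otimes g$ and $m\otimes\psi(g_\kk)$. The class of $\gamma(f-\eps f')$ in $A$ is
\[
 \eps\bigl((\varphi-\delta)(f_\kk)-m\otimes\psi(g_\kk)\bigr)=0 .
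\]
This proves the claim. Replacing $J$ by $\gamma^{-1}(J)$ and $G$ by $G'$ changes nothing modulo $\eps$, so we may assume $F(G)\subset J$.

\emph{Step 2: finding the pair.} Now $A$ is a quotient of $P\seg D$, where $D=S/(G)$. Let $K$ be the kernel. It is a direct summand whose reduction is the kernel over $\bar B$. Comparing ranks gives $K_d=0$ for $d\neq M,M+1$. As $D_{M+1}$ is free of rank one, $K_{M+1}=V\otimes D_{M+1}$ for a direct summand $V\subset P_{M+1}$ lifting $\bar V$. Put
\[
 U=\{f\in P_M\mid P_1f\subset V\}.
\]
The map $A_M\to\Hom(R_1,A_{M+1})$ is injective over $\kk$ by \eqref{eq:level}, hence over $B$. Therefore
\[
 K_M=\{a\in P_M\otimes D_M\mid(P_1\otimes S_1)\,a\subset V\otimes D_{M+1}\}=U\otimes D_M ,
\]
where the last equality follows by expanding $a$ in the basis of $D_M$ dual to $u,v$. In particular $(P_M/U)^{\oplus2}\cong A_M$ is free, so $U$ is a direct summand. It lifts $\bar U$ because $K_M$ lifts $\bar U\otimes\bar D_M$. The pair $(U,V)$ is level, since this is a condition on the fibre, and $J=J(G,U,V)$.
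\end{proof}

\section{The Bia\l{}ynicki-Birula retraction}\label{sec:retraction}

\begin{proposition}[Jelisiejew]\label{prop:retraction}
Let $\xi\in\cH^{\Gm}$ be a point whose ideal has TNT. Then an open neighbourhood of $\xi$ in $\cH$ retracts onto an open neighbourhood of $\xi$ in $\cH^{\Gm}$.
\end{proposition}

\begin{proof}
Let $J$ be the ideal of $\xi$ over its residue field $\kk$, and choose a monomial basis of $T/J$. The quotients of $T$ having this basis form an affine open subscheme $\Spec O\subset\cH$, see \cite{GLS}. The ring $O$ is generated by the coefficients $c_{m,b}$ in the relations $m\equiv\sum_b c_{m,b}\,b$, where $m$ runs over all monomials and $b$ over the basis. The scaling action grades $O$, with
\[
 \deg c_{m,b}=\deg b-\deg m .
\]
Elements of non-zero degree vanish at $\xi$. A tangent vector $\varphi\in\Hom_T(J,T/J)$ corresponds to the derivation $O\to\kk$ at $\xi$ that sends $c_{m,b}$ to the coefficient of $b$ in $\varphi(m-\sum_{b'} c_{m,b'}(\xi)\,b')$. So the negative tangents are the derivations vanishing on $O_{\geq0}$. By assumption they have the basis $\partial_1,\dots,\partial_r$ of infinitesimal translations.

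Let $\fa\subset O$ be the ideal generated by $O_{<0}$, and put
\[
 H^+=\Spec O/\fa,\qquad H^0=\cH^{\Gm}\cap\Spec O .
\]
The ring $O/\fa$ is non-negatively graded, and $H^0$ is cut out in $H^+$ by the elements of positive degree. Hence the inclusion of the degree zero part of $O/\fa$ gives a retraction $\pi\colon H^+\to H^0$. Consider the translation map
\[
 \theta\colon\Aff^r\times H^+\to\cH,\qquad(a,h)\mapsto h+a .
\]
On $H^+$ all monomials of large degree are congruent to zero, so its points are schemes supported at the origin. Thus $\theta$ is injective on points with values in any field.

We show that $\theta$ is \'etale at $(0,\xi)$. Given a linear form $\lambda$ on $\fa\otimes_O\kk$, define an additive map $\partial\colon O\to\kk$ to be $\lambda$ on $O_{<0}$ and zero on $O_{\geq0}$. For homogeneous $f,g$ we check that
\[
 \partial(fg)=f(\xi)\,\partial g+g(\xi)\,\partial f .
\]
If $\deg fg<0$, we may assume $\deg f<0$, and then both sides equal $g(\xi)\lambda(f)$. If $\deg fg\geq0$, all three terms vanish. So $\lambda$ is the restriction of a negative tangent. Conversely, a negative tangent restricts to a linear form on $\fa\otimes_O\kk$, and is determined by it. Hence $\partial_1,\dots,\partial_r$ form a basis of the dual of $\fa\otimes_O\kk$. By Nakayama's lemma, $\fa$ is generated near $\xi$ by elements $f_1,\dots,f_r$ for which the matrix $(\partial_if_j)$ is invertible.

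The map $(a,h)\mapsto(a,h+a)$ identifies $\Aff^r\times H^+$ with the subscheme of $\Aff^r\times\cH$ where $h-a\in H^+$, and identifies $\theta$ with the projection to $\cH$. Near $(0,\xi)$ this subscheme is given by the $r$ equations $f_j(h-a)=0$. Their Jacobian with respect to $a$ at $(0,\xi)$ is $\pm(\partial_if_j)$, so $\theta$ is \'etale there.

An \'etale and universally injective morphism is an open immersion \cite[Tag~025G]{Stacks}. So $\theta$ identifies an open neighbourhood $\Omega$ of $(0,\xi)$ with an open subscheme of $\cH$. Let $Y\subset H^0$ be the open set of those $h$ with $(0,h)\in\Omega$. Let $X\subset\Omega$ be the preimage of $Y$ under $(a,h)\mapsto\pi(h)$. Then $X\to Y$ is a retraction, with section $h\mapsto(0,h)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:transfer} and~\ref{thm:main}]
Let $\mathfrak S$ be a singularity type occurring on $\Hilb(\PP^{n-1}_{\ZZ})$. By Proposition~\ref{prop:pairs}, for large $N$ and $M=2N-3$ it occurs at a point $\ell\in\cL_M$. Put
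\[
 \xi=\Phi\bigl(1,\langle u^N,v^N\rangle,\ell\bigr).
\]
The projection $\GL_r\times\cG\times\cL_M\to\cL_M$ is smooth, and $\Phi$ is smooth by Proposition~\ref{prop:smooth}. Hence $(\cH^{\Gm},\xi)$ has type $\mathfrak S$. The ideal of $\xi$ has TNT by Proposition~\ref{prop:TNT}, as this property is unaffected by field extensions. Proposition~\ref{prop:retraction} gives a retraction from an open neighbourhood of $\xi$ in $\cH$ onto a pointed scheme of type $\mathfrak S$. This proves Theorem~\ref{thm:transfer}. Taking $n=5$ and applying Theorem~\ref{thm:vakil} proves Theorem~\ref{thm:main}.
\end{proof}

\section{Consequences of Theorem~\ref{thm:main}}\label{sec:cor}

The applications made in \cite[\S5]{Pathologies} now hold from dimension ten on. We record two.

\begin{corollary}
Let $r\geq10$. The scheme $\Hpts(\Aff^r_{\ZZ})$ is non-reduced. For every prime $p$ and every $\nu\geq1$, it has a local ring of characteristic exactly $p^\nu$. In particular, some of its irreducible components lie entirely in characteristic $p$.
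\end{corollary}

\begin{proof}
Reducedness and the characteristic of the local ring depend only on the singularity type. A retraction $(X,x)\to(Y,y)$ makes $\cO_{Y,y}$ a subring of $\cO_{X,x}$. Now apply Theorem~\ref{thm:main} to the types of $\Spec\ZZ[w]/(w^2)$ and $\Spec\ZZ/p^\nu$.
\end{proof}

\end{document}
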